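\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xra}{\xrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\PP}{\mathcal{P}^1}
\newcommand{\Pont}{\mathfrak{P}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\inc}{\mathrm{in}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Th}{Th}

\title[Suspension of simply-connected $6$-manifolds]{Suspension homotopy of simply-connected $6$-manifolds: a correction and a short proof}
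\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of an integral homotopy decomposition of $\Sigma M$ for every simply-connected closed topological $6$-manifold $M$, with no restriction on torsion. The decomposition stated by Li and Zhu in 2023 is false as printed, already for $\CP^3$. We supply the missing terms and deduce their decomposition in the cases where it is valid.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sect:intro}

A wedge decomposition of a suspended manifold reduces the calculation of its generalized cohomology and its gauge groups to that of a few small complexes. So and Theriault \cite{ST} carried this out in dimension four. For a simply-connected closed $6$-manifold $M$, Huang \cite{Huang} decomposed $\Sigma^2M$ in the absence of $2$- and $3$-torsion, and Cutler and So \cite{CS} decomposed $\Sigma M$ away from $2$. Li and Zhu \cite[Theorem 1.1]{LZ23} then stated an integral decomposition of $\Sigma M$ for all such $M$. That theorem is our subject.

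\emph{The theorem is false as stated.} For $M=\CP^3$, its case 1(a) says that the top cell splits off $\Sigma M$. But $\PP z=z^3\neq0$ for a generator $z\in H^2(\CP^3;\Z/3)$, so the top cell splits off no suspension. The statement also fails at the prime $2$; see Examples \ref{ex:1} and \ref{ex:2}. We therefore prove a corrected theorem. It is again integral, concerns the single suspension, and covers all simply-connected closed $6$-manifolds.

Two later papers come closest to it. In \cite{LZ24}, Li and Zhu decompose the triple suspension $\Sigma^3M$, assuming that a secondary operation detecting $2\nu$ vanishes. Their new list already includes all the Chang complexes, the class $\alpha_1$, and $\eta^3$ on a Moore space. Li, Pan and Wu \cite{LPW} treat $\Sigma M$ for smooth $M$ without $2$-torsion, and their attaching map includes $\nu'$. We need none of these restrictions.

Throughout, $M$ is a simply-connected closed oriented topological $6$-manifold, and $w_2=w_2(M)$. We write its homology as
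\begin{equation}\label{HM}
\begin{tabular}{cccccc}
\toprule
$i$&$2$&$3$&$4$&$0,6$&otherwise\\ \midrule
$H_i(M)$&$\Z^l\oplus T$&$\Z^d\oplus T$&$\Z^l$&$\Z$&$0$\\
\bottomrule
\end{tabular}
\end{equation}
where $T$ is finite with $2$-primary part $\bigoplus_{j=1}^{t_2}\Z/2^{r_j}$.

The statements involve the following operations. Let $\Theta$ be the stable secondary operation of degree $3$ detecting $\eta^2$. Let $\Pont\colon H^2(-;\Z/2)\to H^4(-;\Z/4)$ be the Pontryagin square. For a mod $2$ class $y$, write $2y$ for its image under $\Z/2\hookrightarrow\Z/4$. Put
\[\rho=\min\{r\mid w_2u\neq0\text{ for some }u\in H^4(M;\Z)\text{ with }2^ru=0\},\]
with $\rho=\infty$ if there is no such $r$. By the Wu formula, $\rho$ is the least $r$ for which $\Sq^2$ is non-zero on the image of the $r$-th Bockstein in $H^4(M;\Z/2)$.

They also involve the following complexes. Let $P^n(m)=S^{n-1}\cup_me^n$. The letters $i$ and $q$ denote the inclusion of a bottom sphere and the pinch onto a top cell. Put
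\[P_r=Q_r=P^4(2^r)\quad(1\le r<\infty),\qquad P_\infty=S^3,\qquad Q_\infty=S^4.\]
For $1\le r,s\le\infty$, the \emph{Chang complex} $C^{5,s}_r$ is the mapping cone of $i\eta q\colon Q_s\to P_r$. Only $C^5_\eta=C^{5,\infty}_\infty=\Sigma\CP^2$ and $C^5_r=C^{5,\infty}_r$ occur in \cite{LZ23}. An \emph{elementary complex} is one of
\[S^3,\quad S^4,\quad S^5,\quad P^4(p^r),\quad P^5(p^r)\quad(p\text{ prime}),\quad C^{5,s}_r.\]
Let $\tilde\eta_r\in\pi_6(P^5(2^r))$ satisfy $q\tilde\eta_r=\eta$. We use Toda's generators of $\pi_6(S^3)=\Z/4\langle\nu'\rangle\oplus\Z/3\langle\alpha_1\rangle$.

Finally, an equivalence $\Sigma M\simeq(\bigvee_kY_k)\cup e^7$ with elementary $Y_k$ determines classes
\[x_k\in H^2(M;\Z/2),\qquad z_k\in H^2(M;\Z/3),\qquad u_k\in H^4(M;\Z).\]
The first two correspond to the $3$-cell of $Y_k$ and the last to its $5$-cell. Each is taken to be zero when $Y_k$ carries no such class.

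\begin{theorem}\label{thm:main}
Let $M$ be a simply-connected closed $6$-manifold. There are elementary complexes $Y_k$ and a homotopy equivalence
\[\Sigma M\simeq\Big(\bigvee_kY_k\Big)\cup_\phi e^7,\qquad \phi=\omega+\sum_ki_k(a_k\alpha_1+b_k\nu').\]
The sum runs over the summands with a bottom sphere $i_k\colon S^3\to Y_k$, and $a_k\in\Z/3$, $b_k\in\{0,1\}$. The number of Chang summands is the rank of $\Sq^2$ on $H^2(M;\Z/2)$. The terms of $\phi$ are as follows.
\begin{enumerate}[1.]
\item If $w_2=0$, then $\Theta$ acts trivially on $H^3(M;\Z/2)$, and one of the following holds:
\begin{enumerate}[(a)]
\item $\omega=0$;
\item $\omega=\eta^3$ on one summand $S^3$;
\item $\omega=i\eta^3$ on one summand $P^4(2^r)$ with $r\ge2$.
\end{enumerate}
\item If $w_2\neq0$, then
\begin{enumerate}[(a)]
\item for $\rho=\infty$, $\omega=\eta$ on one summand $S^5$;
\item for $\rho<\infty$, $\omega=\tilde\eta_\rho$ on one summand $P^5(2^\rho)$.
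\end{enumerate}
\item At most one $a_k$ is non-zero, and $a_k=\langle z_k^3,[M]\rangle$. If $\rho=1$, every $b_k$ is zero. Otherwise
\[b_k=\langle x_k^3+w_2y_k,[M]\rangle,\]
where $y_k\in H^4(M;\Z/2)$ is any class with $2y_k=\Pont(x_k)-u_k$ mod $4$.
\end{enumerate}
\end{theorem}

The next theorem says exactly when this reduces to a decomposition of the shape given in \cite{LZ23}. Write $nX$ for a wedge of $n$ copies of $X$. For an ordering of the $r_j$ and integers $c_1\geq 0$, $0\le c_2\le t_2$ with $c_1+c_2\le l$, put $T[c_2]=T/\bigoplus_{j\le c_2}\Z/2^{r_j}$ and
\begin{equation}\label{eq:W}
\begin{split}
W={}&dS^4\vee P^5(T)\vee(l-c_1)S^3\vee(l-c_1-c_2)S^5\\
&\vee c_1C^5_\eta\vee P^4(T[c_2])\vee\bigvee_{j=1}^{c_2}C^5_{r_j}.
\end{split}
\end{equation}

\begin{theorem}\label{thm:LZ}
There is a homotopy equivalence $\Sigma M\simeq W\cup_\omega e^7$, with $W$ of the form \eqref{eq:W} and $\omega$ as in parts 1 and 2 of Theorem \ref{thm:main}, if and only if the following conditions hold.
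\begin{enumerate}[(A)]
\item If $x\in H^2(M;\Z/2)$ and $x^2$ is the reduction of an integral torsion class, then $x^2=0$.
\item $z^3=0$ for all $z\in H^2(M;\Z/3)$.
\item If $w_2=0$, then $x^3=0$ for all $x\in H^2(M;\Z/2)$. If $w_2\neq0$ and $\rho\geq 2$, then $w_2y=0$ whenever $2y=\Pont(x)$ for some $x\in H^2(M;\Z/2)$.
\end{enumerate}
In that case $c_1+c_2$ is the rank of $\Sq^2$ on $H^2(M;\Z/2)$.
\end{theorem}

\begin{remark}\label{rmk:compare}
Since $\omega$ lies in one summand of $W$, all the other summands split off $W\cup_\omega e^7$. The result compares with \cite[Theorem 1.1]{LZ23} as follows.
\begin{enumerate}
\item Our cases 2(a) and 2(b) are the cases 2(a) and 2(b) there.
\item Our cases 1(a) and 1(b) are the case 1(a) there, with $\epsilon=0$ and $\epsilon=1$. When $\epsilon=1$, the complex $S^3\cup_{\eta^3}e^7$ is a wedge summand. Hence $l>c_1$ and the tertiary operation detecting $\eta^3$ is non-trivial, as asserted there. Like \cite{LZ23}, we give no formula in primary operations for the $\eta^3$ term.
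\item The cases 1(b) and 1(c) there assume $w_2=0$ and $\Theta\ne0$, so they never arise. For smooth $M$ this is known; see \cite[pp.~32--33]{MM} and \cite{LZ24}.
\item Our case 1(c) is missing there, and it does occur (Example \ref{ex:2}).
\end{enumerate}
Thus (A)--(C) are necessary for the statement in \cite{LZ23}. They are sufficient outside our case 1(c), in particular if $w_2\ne0$ or if $T$ has no element of order $4$.
\end{remark}

Inverting $2$ kills $\eta$, $\nu'$ and $\omega$. We recover the following part of \cite[Theorem 1.1]{CS}, which is stated in \cite{LZ23} without condition (B).

\begin{corollary}
Condition \textup{(B)} holds if and only if, away from $2$,
\[\Sigma M\simeq dS^4\vee l(S^3\vee S^5)\vee P^4(T)\vee P^5(T)\vee S^7.\]
\end{corollary}

The papers above calculate the relevant homotopy group of each summand and test its generators with cohomology operations. For the single suspension, Whitehead products between summands must be handled as well, which takes all of Section 6 in \cite{LZ23}. We replace this by three observations.
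\begin{enumerate}[(i)]
\item Composition with a suspension is additive. This removes the Whitehead products between summands without calculation (Lemma \ref{lem:coord}).
\item Apart from one $\eta$ or $\tilde\eta_\rho$, the attaching map can be made to vanish modulo the $3$-cells (Propositions \ref{prop:spin} and \ref{prop:nonspin}).
\item A component that vanishes modulo the $3$-cell comes from $\pi_6(S^3)$ (Lemma \ref{lem:compress}).
\end{enumerate}
The argument treats all primes at once, and the only unstable sixth homotopy group whose value it needs is $\pi_6(S^3)$. It uses neither higher operations, nor the Wall--Jupp splitting, nor any result of \cite{CS,Huang,LPW,LZ23,LZ24}.

Section \ref{sect:prelim} lists the classical facts we use and proves (i) and (iii). Section \ref{sect:skeleton} splits the $5$-skeleton of $\Sigma M$. The two theorems are proved in Sections \ref{sect:main} and \ref{sect:LZ}. Section \ref{sect:coeff} evaluates the coefficients $a_k$ and $b_k$.

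\section{Preliminaries}\label{sect:prelim}

Spaces and maps are based, and we do not distinguish a map from its homotopy class. By \eqref{HM} and \cite[Proposition 4C.1]{Hatcher},
\[M\simeq\Mb\cup_he^6,\]
where $\Mb$ consists of a base point and cells of dimensions $2$, $3$ and $4$.

\subsection{Some classical facts}

The following are in \cite[Chapter V]{Toda}, where $H$ is the James--Hopf invariant:
\[2\nu'=\eta^3,\qquad H(\nu')=\eta_5,\qquad\{\eta_3,2\iota_4,\eta_4\}=\{\pm\nu'\}.\]
Let $\bar\eta\colon P^5(2)\to S^3$ extend $\eta$, and let $\tilde2\in\pi_5(C^5_\eta)$ be a coextension of $2\iota_4$. By \cite[Propositions 1.7 and 1.8]{Toda}, the bracket gives
\begin{equation}\label{eq:toda}
\bar\eta\,\tilde\eta_1=\pm\nu',\qquad\tilde2\,\eta=\pm i\nu'.
\end{equation}
We fix the sign of $\alpha_1$ so that $\PP$ takes the bottom class of $S^3\cup_{\alpha_1}e^7$ to the top class. Let $\iota$ be the identity of $S^3$. As $S^3$ is a group, $[\iota,\iota]=0$ and $(m\iota)\circ\beta=m\beta$ for $\beta\in\pi_*(S^3)$.

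The defining cofibrations of the Moore spaces give maps
\begin{equation}\label{eq:chi}
\begin{aligned}
&\chi\colon P_r\to P_{r'}&&\text{with }\chi i=i&&(r\ge r'),\\
&\psi\colon Q_s\to Q_{s'}&&\text{with }q\psi=q&&(s\le s').
\end{aligned}
\end{equation}
These induce a map $C^{5,s}_r\to C^5_1$ of degree one on the $3$-cell and on the $5$-cell. We call it, and also $P_r\xra{\chi}P_1\subset C^5_1$, the \emph{standard map} to $C^5_1$.

For a pair $(X,A)$, let $j\colon\pi_*(X)\to\pi_*(X,A)$ be the natural map. The relative Whitehead product $\pi_4(X,A)\times\pi_3(A)\to\pi_6(X,A)$ of \cite{BMprod} is natural and bilinear. It satisfies $\partial[\xi,\beta]=\pm[\partial\xi,\beta]$ and $[j\gamma,\beta]=\pm j[\gamma,\beta]$.

Let $Y$ be a complex with $3$-skeleton $S^3$. By the Blakers--Massey theorem \cite{BMtriad}, the triad $(Y\cup D^4;Y,D^4)$ is $6$-connected, and the Whitehead product identifies its seventh homotopy group with $\pi_4(Y,S^3)\otimes\pi_4(D^4,S^3)$. Hence $\pi_n(Y,S^3)\cong\pi_n(Y/S^3)$ for $n\le5$, and the sequence
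\begin{equation}\label{eq:BM}
\pi_4(Y,S^3)\xra{[-,\iota]}\pi_6(Y,S^3)\to\pi_6(Y/S^3)
\end{equation}
is exact.

\subsection{Coordinates and row operations}

For a space $Y$, define
\[\varphi\colon[\Sigma\Mb,Y]\to\pi_6(Y),\qquad\varphi(f)=f\circ\Sigma h.\]
This is natural in $Y$, and it is a homomorphism because $\Sigma h$ is a suspension. A finite family of maps $e_k\colon\Sigma\Mb\to Y_k$ to elementary complexes is a \emph{system of coordinates} if it induces an isomorphism $\widetilde H_*(\Sigma\Mb)\to\bigoplus_k\widetilde H_*(Y_k)$. We then write $\phi_k=\varphi(e_k)$.

\begin{lemma}\label{lem:coord}
For any system of coordinates,
\[\Sigma M\simeq\Big(\bigvee_kY_k\Big)\cup_{\sum_k\inc_k\phi_k}e^7,\]
where $\inc_k$ is the inclusion of $Y_k$. If $k'\ne k$ and $g\colon Y_{k'}\to Y_k$ is any map, then replacing $e_k$ by $e_k\pm ge_{k'}$ gives another system, with $\phi_k$ replaced by $\phi_k\pm g\phi_{k'}$.
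\end{lemma}

\begin{proof}
The map $e=\sum_k\inc_ke_k$ is a homology isomorphism of simply-connected complexes, hence an equivalence, and $e\circ\Sigma h=\varphi(e)=\sum_k\inc_k\phi_k$. The replacement changes the map on homology by an elementary matrix.
\end{proof}

We call such a replacement a \emph{row operation}. Adding maps is a standard way to split a co-$H$-space; see for instance \cite[Lemma 2.1]{StT}. What matters here is that the resulting attaching map has no Whitehead products between summands.

\subsection{Compression into the bottom sphere}

For a complex $Y$, let $c\colon Y\to Y/Y^{(3)}$ collapse the $3$-skeleton. The next proof is related to James's detection of relative Whitehead products by cup products \cite{James}.

\begin{lemma}\label{lem:compress}
Let $Y$ be an elementary complex with a $3$-cell, and let $f\colon\Sigma\Mb\to Y$. If $c\,\varphi(f)=0$, then $\varphi(f)\in i_*\pi_6(S^3)$.
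\end{lemma}

\begin{proof}
Put $Z=Y/S^3$ and write $\pi_3(Y)=\Z/m$ with $m\ge0$. By \eqref{eq:BM}, $j\varphi(f)=[\xi,\iota]$ for some $\xi\in\pi_4(Y,S^3)\cong\pi_4(Z)$. We must show that $[\xi,\iota]=0$.

We first show that $m$ divides $\xi$. The wedge $Z\vee Y$ contains the $6$-skeleton of $Z\times Y$. So $(c,1)\colon Y\to Z\times Y$ deforms rel $S^3$ to a map $g\colon(Y,S^3)\to(Z\vee Y,Y)$. For the same reason, a map from the $5$-dimensional complex $\Sigma\Mb$ to $Z\vee Y$ is determined by its two projections. Hence $gf=\inc_Zcf+\inc_Yf$, and
\[g\varphi(f)=\inc_Zc\,\varphi(f)+\inc_Y\varphi(f)=\inc_Y\varphi(f).\]
In $\pi_6(Z\vee Y,Y)$ we therefore have
\[0=g_*[\xi,\iota]=\pm j[\inc_Z\xi,\inc_Yi].\]
Thus $[\inc_Z\xi,\inc_Yi]$ comes from $\pi_6(Y)$, and projecting to $Y$ shows that it is zero. The Whitehead product $\pi_4(Z)\otimes\pi_3(Y)\to\pi_6(Z\vee Y)$ is injective by the Hilton--Milnor theorem. So $\xi\otimes i=0$, that is, $\xi=m\xi'$ for some $\xi'$.

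Next, the pairing $(\zeta,\zeta')\mapsto[\zeta,\partial\zeta']$ on $\pi_4(Y,S^3)$ is alternating. Indeed, $[\zeta,\partial\zeta]$ is the image of the corresponding product in $\pi_6(D^4,S^3)\cong\pi_5(S^3)$, which is $\pm[\iota,\iota]=0$. Choose $\zeta$ with $\partial\zeta=m\iota$. Since $m\iota$ generates the image of $\partial$, we can write $\xi'=t\zeta+\zeta'$ with $t\in\Z$ and $\partial\zeta'=0$. Then
\[[\xi,\iota]=[\xi',\partial\zeta]=t[\zeta,\partial\zeta]-[\zeta,\partial\zeta']=0.\qedhere\]
\end{proof}

\section{The $5$-skeleton of $\Sigma M$}\label{sect:skeleton}

The following is a case of Chang's theorem \cite{Chang}, which is also the starting point of \cite{LZ24}. We include the short proof.

\begin{lemma}\label{lem:chang}
The complex $\Sigma\Mb$ is homotopy equivalent to a wedge of elementary complexes. In particular, a system of coordinates exists. The number of Chang summands is the rank of $\Sq^2$ on $H^2(M;\Z/2)$.
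\end{lemma}

\begin{proof}
Decompose $H_*(\Sigma\Mb)$ into cyclic groups of infinite or prime power order, and take the associated minimal cell structure. Its $4$-skeleton is $P\vee\bigvee S^4$, where $P$ is a wedge of spaces $S^3$ and $P^4(p^r)$. Each $5$-cell is attached either by a class $\gamma\in\pi_4(P)$, or by such a class plus a map of degree $p^s$ to one of the $4$-spheres. Different cells use different spheres. So $\Sigma\Mb$ is the cone of a map $Q\to P$, where $Q$ is a wedge of spaces $S^4$, $P^4(p^s)$ and $S^3$, on which the map has the form $\gamma$, $\gamma q$ and $0$ respectively.

This map lies in the stable range, so it is a matrix. The group $\pi_4(P)$ is generated by the classes $i\eta$. Hence the entries from a $Q_s$ to a $P_r$ are $0$ or $i\eta q$, and all other entries vanish. Choose a non-zero row with $r$ maximal, and in it a non-zero entry with $s$ maximal. The maps $\chi$ of \eqref{eq:chi} clear the rest of its column, and then the maps $\psi$ clear the rest of its row. This splits off $C^{5,s}_r$. Repeat until the matrix is zero, when only spheres and Moore spaces remain.

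Finally, $\Sq^2\colon H^3\to H^5$ has rank one on a Chang complex and vanishes on the other elementary complexes.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:main}

We first study the attaching map modulo the $3$-cells. For smooth $M$, the splitting of the top cell in the next proof is obtained in \cite{LPW} from the vanishing of $\Theta$. We get it directly from the Pontryagin--Thom construction.

\begin{proposition}\label{prop:spin}
Suppose that $w_2=0$. Then $\varphi(f)=0$ for every map $f$ from $\Sigma\Mb$ to a $3$-connected complex $Z$. Moreover, $\Theta$ acts trivially on $H^3(M;\Z/2)$.
\end{proposition}

\begin{proof}
Let $B$ be the $2$-skeleton of $\Mb$, and put $N=(\Mb\cup_he^6)/B$. The map $f$ factors through $\Sigma(\Mb/B)$, and $\pi_6(Z)$ is stable. So it suffices to show that the top cell of $N$ splits off stably.

Embed $M$ in $S^{n+6}$, for large $n$, with a normal bundle $E$. The map $BO\to B\mathrm{TOP}$ is an isomorphism on $\pi_1$ and $\pi_2$, and $\pi_3(B\mathrm{TOP})=\pi_3(BO)=0$ \cite[Essays IV and V]{KS}. Since $w_1$ and $w_2$ vanish, $E$ is therefore pulled back from a bundle $E'$ over a $3$-connected complex. The collapse map and the Thom diagonal give
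\[S^{n+6}\to\Th(E)\to M_+\wedge\Th(E)\to N\wedge\Th(E').\]
Under this composite, the product of the top class of $N$ with the Thom class pulls back to a generator.

Up to homotopy, $\Th(E')$ is $S^n$ with cells of dimension at least $n+4$ attached. As $N$ is $2$-connected, the cells of $N\wedge\Th(E')$ outside $N\wedge S^n$ have dimension at least $n+7$. The composite thus deforms to a map $S^{n+6}\to\Sigma^nN$ of degree $\pm1$ on the top cell, which is the required splitting.

In particular, the collapse $\Sigma\Mb\to\Sigma(\Mb/B)$ extends over $\Sigma M$. So every class in $H^4(\Sigma M;\Z/2)$ is pulled back from a $5$-dimensional complex, on which $\Theta$ is defined and zero.
\end{proof}

\begin{proposition}\label{prop:nonspin}
Suppose that $w_2\ne0$. There is a system of coordinates with a summand $Y_0=\Sigma Q_\rho$ such that $q\phi_0=\eta$ and $c\,\phi_k=0$ for all $k\neq0$.
\end{proposition}

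\begin{proof}
Start with any system. The classes $u_k$ of the $5$-cells generate the summands of a cyclic decomposition of $H^4(M;\Z)$. Since $\Sq^2$ detects $\eta$, the Wu formula gives
\[q\phi_k=\langle w_2u_k,[M]\rangle\,\eta\in\pi_6(S^5)\]
whenever $Y_k$ has a $5$-cell. Some of these are non-zero, because $w_2\ne0$ and the $u_k$ span $H^4(M;\Z/2)$.

If $Y_k$ is a Chang complex, then $u_k\equiv x_k^2$ mod $2$, and
\[w_2u_k=\Sq^2(x_k^2)=(\Sq^1x_k)^2=\Sq^1(x_k\Sq^1x_k)=0,\]
as $H^5(M;\Z/2)=0$. If $Y_k=P^5(p^s)$ with $p$ odd, then $u_k\equiv0$ mod $2$. So $q\phi_k=\eta$ occurs only on summands $\Sigma Q_s$, and the least such $s$ is $\rho$ by definition. Let $Y_0$ be a summand attaining it. Row operations with the maps $\Sigma\psi$ of \eqref{eq:chi} make $q\phi_k=0$ on every other summand with a $5$-cell.

Now fix $k\ne0$ and put $Z=Y_k/Y_k^{(3)}$. The class $c\,\phi_k\in\pi_6(Z)$ is stable and vanishes on the $5$-cell, if there is one. So it comes from the $4$-skeleton, a wedge of $4$-spheres, and $c\,\phi_k=v\eta^2$ for some $v\in\pi_4(Z)$.

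We claim that $v\eta=c\gamma$ for some $\gamma\in\pi_5(Y_k)$. This is clear if $Y_k$ has no $3$-cell. Otherwise let $\delta\colon Z\to S^4$ be the connecting map. Since $\delta v\eta^2=\delta c\,\phi_k=0$, the degree of $\delta v$ is even, and so $\delta v\eta=0$. The sequence $\pi_5(Y_k)\to\pi_5(Z)\to\pi_5(S^4)$ is exact, because $\pi_5(Z)\cong\pi_5(Y_k,S^3)$ and $\pi_5(S^4)\cong\pi_4(S^3)$. This proves the claim.

The row operation with $\gamma q\colon Y_0\to Y_k$ replaces $\phi_k$ by $\phi_k-\gamma\eta$, which is killed by $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $w_2=0$, take any system of coordinates and apply Proposition \ref{prop:spin} to the maps $ce_k$. If $w_2\neq0$, take the system of Proposition \ref{prop:nonspin} and put $\omega=\phi_0$. This is $\eta$ when $\rho=\infty$. When $\rho<\infty$ it is $\tilde\eta_\rho$ or $\tilde\eta_\rho+i\eta^2$, and in the latter case we replace $e_0$ by $e_0+i\eta qe_0$.

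In both cases $c\,\phi_k=0$ on every summand other than $Y_0$. For these summands $\phi_k=0$ if there is no $3$-cell, and otherwise Lemma \ref{lem:compress} gives
\begin{equation}\label{eq:phik}
\phi_k=i_k(a_k\alpha_1+b_k\nu'+\epsilon_k\eta^3),\qquad a_k\in\Z/3,\quad b_k,\epsilon_k\in\{0,1\}.
\end{equation}
If $\pi_3(Y_k)=\Z/m$, then $m$ annihilates $i_{k*}\pi_6(S^3)$. So we take $a_k=0$ if $3\nmid m$, and $b_k=\epsilon_k=0$ if $m$ is odd, and $\epsilon_k=0$ if $m=2$. In a Chang complex $i\eta$ is divisible by $2$, so $i\eta^3=0$, and we take $\epsilon_k=0$ there too.

It remains to normalize \eqref{eq:phik} by row operations and to evaluate the coefficients. For the latter we use Lemma \ref{lem:coeff}, whose proof is independent of this section.

\emph{The case $w_2\neq0$.} Row operations with $i_k\eta^2q\colon Y_0\to Y_k$ remove every $\epsilon_k$. If $\rho=1$, row operations with $i_k\bar\eta$ remove every $b_k$, by \eqref{eq:toda}.

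\emph{The case $w_2=0$.} If all $\epsilon_k$ vanish, put $\omega=0$. Otherwise choose a summand $Y_{k'}=P_r$ with $\epsilon_{k'}=1$ and $r$ maximal. Since $x_{k'}^2=0$, Lemma \ref{lem:coeff} gives $b_{k'}=0$, so $3\phi_{k'}=i_{k'}\eta^3$. Replacing $e_k$ by $e_k-3\chi e_{k'}$ removes each other non-zero $\epsilon_k$. Put $\omega=i_{k'}\eta^3$.

\emph{The prime $3$.} If some $a_k$ is non-zero, choose $k'$ with $a_{k'}\ne0$ and $\pi_3(Y_{k'})$ of maximal, possibly infinite, order. For any other $k$ with $a_k\neq0$, the map $4i_k\colon S^3\to Y_k$ extends over $Y_{k'}$, by maximality and because $4\eta=0$. The extension takes $\phi_{k'}$ to $a_{k'}i_k\alpha_1$. So a row operation removes $a_k$ and changes no other coefficient.

Lemma \ref{lem:coord} now gives the equivalence, and Lemma \ref{lem:chang} counts the Chang summands. Applying Lemma \ref{lem:coeff} to the final coordinates gives the formulas for $a_k$ and $b_k$, for some choice of $y_k$. Two choices differ by an element of $\Sq^1H^3(M;\Z/2)$, which is the reduction of an integral class killed by $2$. If $\rho\ge2$, multiplication by $w_2$ annihilates this difference.
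\end{proof}

\section{Proof of Theorem \ref{thm:LZ}}\label{sect:LZ}

\begin{proof}[Proof of Theorem \ref{thm:LZ}]
In any system of coordinates, the squares in $H^4(M;\Z/2)$ are spanned by the $u_k$ of the Chang summands. The reductions of torsion classes are spanned by the $u_k$ of finite order. So (A) holds exactly when no summand $C^{5,s}_r$ has $s<\infty$. By \eqref{HM}, this means that $\bigvee_kY_k$ has the form \eqref{eq:W}. The statement about $c_1+c_2$ is part of Lemma \ref{lem:chang}.

Assume (A)--(C), and take the coordinates constructed in Section \ref{sect:main}. By (B), all $a_k$ vanish. All $b_k$ vanish if $\rho=1$, and by (C) they also do if $w_2=0$. In the remaining case, a summand $P_r$ has $u_k=0$ and $x_k^2=0$, so $b_k=0$ by (C). A Chang summand contains $C^5_\eta$, so by \eqref{eq:toda} a row operation with $\tilde2q\colon Y_0\to Y_k$ removes its $b_k$. Thus $\phi=\omega$.

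Conversely, a cellular equivalence $\Sigma M\to W\cup_\omega e^7$ restricts to an equivalence $e\colon\Sigma\Mb\to W$, and $\varphi(e)$ is a multiple of $\omega$. The first paragraph gives (A). As $\omega$ is $2$-primary, $\PP$ vanishes on $H^2(M;\Z/3)$, which is (B).

For (C), let $x\in H^2(M;\Z/2)\cong H^3(W;\Z/2)$. Define $g\colon W\to C^5_1$ to be the standard map on the summands where $x$ is non-zero, and constant on the others. Then $g\omega=0$, so $\varphi(ge)=0$. Lemma \ref{lem:coeff} gives $x^3+w_2y=0$ for some $y$ with $2y=\Pont(x)-u$. This settles the case $w_2=0$. Suppose now that $\rho\geq 2$ and $\Pont(x)=2y'$. Reducing mod $2$ gives $x^2=0$, so $g$ is constant on the Chang summands and $u=0$. Hence $2y'=2y$, and $w_2y'=w_2y=x^3=0$.
\end{proof}

The following examples show that each of the corrections to \cite{LZ23} is needed.

\begin{example}\label{ex:1}
The spin manifold $\CP^3$ violates (B) and (C), and
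\[\Sigma\CP^3\simeq C^5_\eta\cup_{i(\pm\alpha_1+\nu')}e^7.\]
A smooth quadric in $\CP^4$ has integral generators $x\in H^2$ and $y\in H^4$ with $x^2=2y$, $\langle xy,[M]\rangle=1$ and $w_2=x$ mod $2$. It violates the non-spin part of (C). Its suspension is the cone of $(\pm\alpha_1+\nu',\eta)\colon S^6\to S^3\vee S^5$.
\end{example}

\begin{example}\label{ex:2}
Let $N_k$ be the pullback of the $S^2$-bundle $\CP^3\to S^4$ along a map of degree $k$. It is spin, and the square of a generator of $H^2$ is $k$ times a generator of $H^4$. Surgery on $m$ times a generator of $\pi_2(N_k)$ gives a simply-connected spin manifold $N_{k,m}$. The trace of the surgery is homotopy equivalent to $N_k\cup_me^3$, and the inclusion of $N_{k,m}$ in it is an isomorphism on $H_2$ and $H_6$. So $N_{k,m}$ has $l=0$ and $T=\Z/m$.

The manifold $N_{1,2}$, which also appears in \cite[Section 7]{Wang}, has a mod $2$ class $x$ with $x^3\ne0$. As its group $H^4$ is finite, (A) fails.

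The manifold $N_{6,8}$ satisfies (A)--(C), because $x^2=0$ mod $2$ and $H^2(N_{6,8};\Z/3)=0$. The homomorphism $J\colon\pi_3(SO(3))\to\pi_6(S^3)$ is onto, so the cofibre of $N_6\to S^4$ is the Thom space $S^3\cup_{\eta^3}e^7$. Its connecting map to $\Sigma N_6$ is an isomorphism on $H_3$ and $H_7$. Therefore
\[\Sigma(N_6\cup_8e^3)\simeq S^5\vee\big(P^4(8)\cup_{i\eta^3}e^7\big).\]
Stably $\eta^3=12\nu$, which is not divisible by $8$ in $\Z/24$. So the top class of the trace is not stably spherical, and neither is that of $N_{6,8}$. Hence $\omega\ne0$, and since $l=0$ we are in case 1(c).
\end{example}

\section{The coefficients of $\alpha_1$ and $\nu'$}\label{sect:coeff}

Let $Y$ be an elementary complex with a $3$-cell, and let $f\colon\Sigma\Mb\to Y$. As in Section \ref{sect:intro}, the cells of $Y$ determine through $f$ classes $x\in H^2(M;\Z/2)$, $z\in H^2(M;\Z/3)$ and $u\in H^4(M;\Z)$.

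\begin{lemma}\label{lem:coeff}
Suppose that $\varphi(f)=i(a\alpha_1+n\nu')$.
\begin{enumerate}
\item If $H^3(Y;\Z/3)\neq0$, then $a=\langle z^3,[M]\rangle$.
\item If $H^3(Y;\Z/2)\neq0$, there is a class $y\in H^4(M;\Z/2)$ with
\[2y=\Pont(x)-u\quad\text{and}\quad n\equiv\langle x^3+w_2y,[M]\rangle\pmod2.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend $f$ to a map $\Sigma M\to Y\cup_{\varphi(f)}e^7$ of degree one on the top cell. In the target, $\PP$ takes the bottom class to $a$ times the top class, as one sees on the subcomplex $S^3\cup e^7$. Now use $\PP z=z^3$.

(2) After composing with the standard map, we may assume that $Y=C^5_1=\Sigma L$, where $L=\CP^2\cup_2e^3$. Then $\varphi(f)=n\,i\nu'$. Let $JL\simeq\Omega\Sigma L$ be the James construction, and let $\hat\nu\in\pi_5(JS^2)$ be adjoint to $\nu'$. The adjoint of $f$ extends to a map
\[g\colon M\to K=JL\cup_{n\hat\nu}e^6\]
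of degree one on the new cell. Let $\kappa\in H^6(K;\Z/2)$ be the class of this cell.

By the Bott--Samelson theorem, $H_*(JL;\Z/2)$ is the tensor algebra on the classes $t_2,t_3,t_4$ of the cells of $L$. Here $t_2$ and $t_3$ are primitive, and the reduced coproduct of $t_4$ is $t_2\otimes t_2$. The non-trivial dual Steenrod operations on the generators are $\Sq^1_*t_3=t_2$ and $\Sq^2_*t_4=t_2$.

Let $\mathbf x,\mathbf y,\mathbf v$ be dual to $t_2,t_2^2,t_2t_3$ in the monomial basis. They extend uniquely to $K$, because $H_5(JS^2)=0$. The coproduct and the Cartan formula give these values on $H_6(JL;\Z/2)$:
\[
\begin{array}{c|cccc}
&t_2^3&t_2t_4&t_4t_2&t_3^2\\ \hline
\mathbf x^3&0&1&1&0\\
\Sq^2\mathbf y&0&1&1&1\\
\Sq^1\mathbf v&0&0&0&1
\end{array}
\]
So $\lambda=\mathbf x^3+\Sq^2\mathbf y+\Sq^1\mathbf v$ vanishes on $JL$, and is a multiple of $\kappa$.

To find the multiple, restrict to $K_0=JS^2\cup_{n\hat\nu}e^6$, where $\mathbf x^2=0$, $\mathbf v=0$ and $\kappa\neq0$. The James--Hopf map $JS^2\to JS^4$ is an isomorphism on $H^4$. Since $H(\nu')=\eta$, it extends to a map $K_0\to JS^4\cup_{n\eta}e^6$ of degree one on the new cell. Hence $\Sq^2\mathbf y=n\kappa$ on $K_0$, and so $\lambda=n\kappa$ on $K$.

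Put $y=g^*\mathbf y$. We have $g^*\mathbf x=x$, $\Sq^2y=w_2y$ and $g^*\mathbf v\in H^5(M;\Z/2)=0$. Evaluating $g^*\lambda$ on $[M]$ gives the congruence.

Finally, let $\mathbf u\in H^4(JL;\Z)$ be the cohomology suspension of the top class of $\Sigma L$, so that $g^*\mathbf u=u$. On $J\CP^2$ the classes $\mathbf x$ and $\mathbf y$ lift to the integral duals of $t_2$ and $t_2^2$, and $\mathbf u$ is dual to $t_4$. The coproduct gives $\mathbf x^2=\mathbf u+2\mathbf y$ there. All $4$-cells of $JL$ lie in $J\CP^2$, so restriction is injective on $H^4(-;\Z/4)$. Thus $\Pont(\mathbf x)=\mathbf u+2\mathbf y$ on $JL$, hence on $K$, and pulling back to $M$ completes the proof.
\end{proof}

\end{document}
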